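\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Prob{\operatorname{Prob}}
\def\Cov{\operatorname{Cov}}
\def\wt{\operatorname{wt}}
\def\EE{\mathbb E}
\def\ZZ{\mathbb Z}
\def\gb{{\color{gray!50}\bullet}}
\def\bb{{\bullet}}
\def\oo{{\circ}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Exclusion processes with pair reactions]{Exclusion processes with
pair reactions, lattice paths, and the elliptic beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add creation and annihilation of pairs to the open two-species partially
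asymmetric simple exclusion process, in such a way that the Matrix Ansatz
survives. The four rates of one bond and the four boundary rates are free,
and a birational map gives the other rates. We write the stationary
distribution as a sum over lattice paths weighted by theta functions. With
one species, the partition function is a moment of the weight of
Spiridonov's elliptic beta integral. This lifts the Askey--Wilson formula of
Uchiyama, Sasamoto and Wadati to the elliptic level.
\end{abstract}

\maketitle

\section{Introduction}

In the two-species partially asymmetric simple exclusion process (2-PASEP),
black particles ($\bb$), gray particles ($\gb$) and holes ($\oo$) exchange
places on a segment, and reservoirs at both ends turn holes into black
particles and back. Without gray particles this is the PASEP. Derrida, Evans,
Hakim and Pasquier~\cite{DEHP} obtained its stationary distribution from a
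Matrix Ansatz, and Uchiyama, Sasamoto and Wadati~\cite{USW} recognized its
partition function as a moment of the Askey--Wilson weight.
Uchiyama~\cite{U} extended the Ansatz to two species. These results lie
behind staircase tableaux~\cite{CW}, rhombic tableaux~\cite{CMW,MV}, and the
marked Laguerre histories and partially signed permutations of Corteel and
Nunge~\cite{CN}.

There are two ways to go above the Askey--Wilson weight. Adding variables
leads to Koornwinder polynomials and to processes with more
species~\cite{Can,CGGW}; see~\cite{CKK,MVP} for recent work. Keeping one
variable leads to the elliptic beta integral of Spiridonov~\cite{Spi}, which
has seven free parameters. Stochastic elliptic face weights are
known~\cite{ABB}, but we know of no stationary measure that has been attached
to this integral.

A second question comes from the processes themselves. Crampe, Ragoucy and
Vanicat~\cite{CRV} solved the \emph{symmetric} exclusion process with
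creation and annihilation of pairs, using an Ansatz with a third generator.
With Rittenberg~\cite{CRRV}, they asked how to generalize this model, and
reported that their attempts with asymmetric hopping had failed.

We show that one process answers both questions. Its rates vary along the
segment, each bond being the image of the previous one under a simple
birational map. The fixed points of this map are the PASEP and the model
of~\cite{CRV}. We prove that the Ansatz has a solution for all such rates,
all boundary rates and any number of gray particles, and that the map is
forced as soon as there are three sites (Theorem~\ref{main}). We then give the
solution explicitly, as a sum over lattice paths (Theorem~\ref{paths}).
Without gray particles, the partition function is an elliptic hypergeometric
integral whose seven parameters correspond to the seven parameters of the
process (Theorem~\ref{integral}).

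Several ingredients are classical. The telescoping argument with an auxiliary
generator goes back to~\cite{HSP}, and our relations deform those
of~\cite{CRRV,U}. Without gray particles they are the relations of a
three-dimensional Sklyanin algebra, and the boundary conditions define line
modules in the sense of Artin, Tate and Van den Bergh~\cite{ATV}. Our path
weights are modeled on the difference operators of Sklyanin~\cite{Skl}.
Still without gray particles, the generator is conjugate to an open XYZ
Hamiltonian, and conservation of probability corresponds to an elliptic helix
eigenvector~\cite{Bax73,ZKP}. The stationary distribution is the dual
eigenvector. See~\cite{NT,ZKP} for the eigenvectors of such spin chains,
and~\cite{PZP} for a bidiagonal theta function Ansatz in a quantum version of
the problem. None of this is needed in the proofs, which use only elementary
facts on theta functions and Spiridonov's evaluation.

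Section~\ref{defi} fixes the notations. Section~\ref{secAnsatz} defines the
process and states the main theorem. We build the solution from paths in
Section~\ref{secPaths} and turn it into an integral in
Section~\ref{secIntegral}. Section~\ref{secConverse} proves that the rates
are forced, and Section~\ref{conclusion} lists what remains open.

\section{Notations and definitions}\label{defi}

\subsection{Bonds and admissible sequences}

\begin{definition}
A \emph{bond} is a quadruple $b=(u,v,a,c)$ of nonnegative numbers with
$\min(u,v)>\max(a,c)$. We set
\begin{equation}\label{Phi}
\Phi(b)=\Big(\omega v,\ \frac u\omega,\ \frac a\omega,\ \omega c\Big),
\qquad\text{where}\quad \omega=\frac{u-a}{v-c}.
\end{equation}
A finite sequence of bonds $b_i=(u_i,v_i,a_i,c_i)$ is \emph{admissible} if
$b_{i+1}=\Phi(b_i)$ for all $i$.
\end{definition}

The four entries will be the rates of right hops, left hops, annihilation and
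creation. For example, $\Phi(10,5,2,1)=(10,5,1,2)$ and
$\Phi(18,8,2,0)=(16,9,1,0)$. The bonds fixed by $\Phi$ are those of the forms
$(u,v,0,0)$ and $(u,u,a,a)$. Whenever $b_{i+1}=\Phi(b_i)$, we have
\begin{equation}\label{diff}
u_{i+1}-c_{i+1}=u_i-a_i,\qquad v_{i+1}-a_{i+1}=v_i-c_i .
\end{equation}

\subsection{Theta functions}

Let $0<|p|<1$ and $\theta(x;p)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x)$. We write
\[
\theta(x)=\theta(x;p),\quad f(x)=\theta(x;p^2),\quad g(x)=\theta(px;p^2),
\quad \phi(x)=f(x)/g(x).
\]
The products show that $\theta=fg$, that $\theta(x)\theta(-x)=f(x^2)$, and
that
\begin{gather*}
\theta(px)=\theta(1/x)=-\theta(x)/x,\\
g(px)=f(1/x)=-f(x)/x,\qquad f(px)=g(1/x)=g(x).
\end{gather*}
For $n\ge1$, a \emph{theta function of order $n$ and norm $\tau$} is a
holomorphic function on $\mathbb C^*$ with $X(px)=(-1)^n\tau x^{-n}X(x)$.
These functions form a space of dimension $n$, and each of them is a multiple
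of a product $\theta(x/z_1)\cdots\theta(x/z_n)$ with $z_1\cdots z_n=\tau$.
Thus a nonzero one has exactly $n$ zeros modulo $p^\ZZ$, and their product is
$\tau$ modulo $p^\ZZ$. We recall three classical identities.

\begin{lem}
We have
\begin{align}
g(1)\,\theta(-x)\theta(y)&=f(xy)g(y/x)+x\,g(xy)f(y/x),\label{add1}\\
g(1)^2f(xy)f(x/y)&=g(y)^2f(x)^2-\tfrac xy\,f(y)^2g(x)^2,\label{add2}\\
g(1)^2g(xy)g(x/y)&=g(y)^2g(x)^2-\tfrac p{xy}\,f(y)^2f(x)^2.\label{add3}
\end{align}
\end{lem}

\begin{proof}
In the variable $y$, both sides of~\eqref{add1} have order $1$ and norm $1$,
and they agree at $y=x$. In the variable $x$ and for the nome $p^2$, both
sides of~\eqref{add2} have order $2$ and norm $1$, and they agree at
$x=y,1/y,1$. Replacing $x$ by $px$ gives~\eqref{add3}.
\end{proof}

\section{The process and the Matrix Ansatz}\label{secAnsatz}

Let $0\le r<N$ and $L=N+2r$. The \emph{states} are the words of $N$ letters
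$\bb,\gb,\oo$ with $r$ letters $\gb$. We lay a state on $L$ cells, a gray
particle covering three cells and any other letter one cell. The
\emph{position} of a letter is the number of its first cell. For example, the
letters of $\bb\gb\oo\bb$ have positions $1,2,5,6$.

\begin{definition}\label{process}
Let $b_1,\dots,b_{L-1}$ be bonds, $\alpha,\beta>0$ and $\gamma,\delta\ge0$.
The \emph{2-PASEP with reactions} is the following continuous time Markov
chain. Two consecutive letters, the first of which has position $i$, change
according to the table
\[
\begin{array}{c|c|c}
\text{move}&\text{rate}&\text{rate of the reverse move}\\ \hline
\bb\oo\to\oo\bb&u_i&v_i\\
\bb\bb\to\oo\oo&a_i&c_i\\
\bb\gb\to\gb\bb&u_{i+1}-c_{i+1}&v_{i+1}-c_{i+1}\\
\gb\oo\to\oo\gb&u_{i+1}-a_{i+1}&v_{i+1}-a_{i+1}\\
\bb\gb\to\oo\gb&a_i&c_i\\
\gb\bb\to\gb\oo&a_{i+2}&c_{i+2}
\end{array}
\]
The first letter changes from $\oo$ to $\bb$ at rate $\alpha$ and back at
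rate $\gamma$. The last letter changes from $\bb$ to $\oo$ at rate $\beta$
and back at rate $\delta$.
\end{definition}

A gray particle thus takes part in the reactions without being changed. If
all the bonds are $(1,q,0,0)$, the positions play no role and we get the
2-PASEP with its five parameters. The chain is irreducible, since any two
neighbors can be exchanged and $\alpha,\beta>0$. We write $\Prob$ for its
stationary distribution.

We encode $\bb,\gb,\oo$ by $D,A,E$ and add a fourth letter $H$, which covers
one cell. Let $w\mapsto\av w$ be a function on the words of $N$ letters
$D,A,E,H$ with $r$ letters $A$, extended by linearity.

\begin{definition}
The function $\av\cdot$ \emph{solves the Ansatz} if the following relations
hold inside $\av\cdot$, for any two consecutive letters the first of which
has position $i$:
\begin{align}
u_iDE-v_iED&=HE+DH=HD+EH,\label{hop}\\
a_iDD-c_iEE&=HD-DH=HE-EH,\label{react}
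\end{align}
\begin{equation}\label{gray}
\begin{aligned}
&(u_{i+1}-c_{i+1})DA-(v_{i+1}-c_{i+1})AD\\
&\qquad=(u_{i+1}-a_{i+1})AE-(v_{i+1}-a_{i+1})EA\\
&\qquad=HA-(a_iD-c_iE)A\\
&\qquad=AH+A(a_{i+2}D-c_{i+2}E),
\end{aligned}
\end{equation}
and if moreover, for all words $w$,
\begin{equation}\label{bound}
\av{(\alpha E-\gamma D-H)w}=0,\qquad \av{w(\beta D-\delta E-H)}=0.
\end{equation}
\end{definition}

For the bonds $(1,q,0,0)$ and $H=1$, this is the Ansatz of~\cite{U}. For
$r=0$ and the bonds $(1,1,a,a)$, it is the one of~\cite{CRRV}.

\begin{proposition}\label{stat}
If $\av\cdot$ is a nonzero solution of the Ansatz, then the sum $Z_{N,r}$ of
$\av w$ over all the states is nonzero, and $\Prob(w)=\av w/Z_{N,r}$.
\end{proposition}

\begin{proof}
Put $\hat D=-H$, $\hat E=H$ and $\hat A=0$. For a state $w$, let $w^{(j)}$ be
obtained by replacing its $j$th letter $X$ by $\hat X$. Relations
\eqref{hop}--\eqref{gray} say that the net flow into $w$ due to the moves of
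the letters $j$ and $j+1$ is $\av{w^{(j)}}-\av{w^{(j+1)}}$. By~\eqref{bound},
the two reservoirs contribute $-\av{w^{(1)}}$ and $\av{w^{(N)}}$. The total
is zero, so the restriction of $\av\cdot$ to the states is a multiple of
$\Prob$.

It remains to see that this restriction determines $\av\cdot$. Consider the
first $H$ of a word. If it is the first letter, \eqref{bound} removes it. If
it follows an $A$, \eqref{gray} removes it. If it follows a $D$ or an $E$,
\eqref{hop} removes it or moves it to the left. We conclude by induction.
\end{proof}

The Ansatz is overdetermined, and the difficulty is to know when it has a
nonzero solution.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item If $b_1,\dots,b_{L-1}$ is admissible, then the Ansatz has a nonzero
solution for all boundary rates.
\item Conversely, let $N=3$ and $r=0$. If the Ansatz for two bonds $b_1,b_2$
has a nonzero solution for all boundary rates, then $b_2=\Phi(b_1)$.
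\end{enumerate}
\end{thm}

We prove the two parts in Sections~\ref{secPaths} and~\ref{secConverse}. They
show that a sequence of bonds is admissible exactly when the Ansatz can be
solved on each of its intervals for all boundary rates. In particular, this
Ansatz cannot handle asymmetric hopping with reactions if the rates are
constant, which accounts for the difficulty met in~\cite{CRRV}.

For example, take the bonds $(18,8,2,0)$ and $(16,9,1,0)$, with
$\alpha=\beta=1$ and $\gamma=\delta=0$. The stationary weights are
\[
\begin{array}{cccccccc}
DDD&DDE&DED&DEE&EDD&EDE&EED&EEE\\ \hline
72&119&176&299&288&486&720&1246
\end{array}
\]
Moving $H$ through $HDE$ with~\eqref{react} predicts that
$\av{EDE}=\av{DED}+\av{DDD}+2\av{DDE}$, and indeed $486=176+72+238$.

When pairs are only annihilated, we get a recurrence without subtraction, as
for the tableaux of~\cite{MV}.

\begin{corollary}\label{positive}
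Suppose that the bonds are admissible, with all $c_i=0$, and that $\delta=0$.
Then $\Prob(w)/\Prob(A^rD^{N-r})$ is a polynomial with nonnegative integer
coefficients in $\alpha^{-1},\beta,\gamma$ and the $u_i^{-1},v_i,a_i$.
\end{corollary}

\begin{proof}
Put $J=AH+a_{i+2}AD$. By~\eqref{diff}, the Ansatz gives the rewriting rules
\begin{gather*}
u_iDE=v_iED+HD+EH,\quad HE=EH+a_iDD,\quad HD=DH+a_iDD,\\
u_{i+2}AE=v_iEA+J,\quad u_{i+1}DA=v_{i+1}AD+J,\quad HA=a_iDA+J,
\end{gather*}
together with $\alpha\av{Ew}=\av{(H+\gamma D)w}$ and
$\av{wH}=\beta\av{wD}$. One of them applies to every word other than
$A^rD^{N-r}$. Number the letters from $1$ to $N$, and list the number of
$E$'s, the sum of their indices, the sum of the indices of the $A$'s, the
number of $H$'s, and minus the sum of their indices. Each rule decreases this
list in the lexicographic order, so the rewriting stops.
\end{proof}

\section{Path interpretation}\label{secPaths}

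We first parametrize the bonds. We then realize the letters as theta
functions, and finally as steps of a path.

\subsection{Elliptic rates}

Let $s,q,\rho$ be nonzero complex numbers and $\rho_i=\rho q^i$. We assume
that none of $q,\rho_0,\dots,\rho_{L+1}$ lies in $p^\ZZ$. We denote by
$f_i,g_i,\theta_i,\phi_i$ the values of $f,g,\theta,\phi$ at $\rho_i$, and we
put $\kappa=\phi(q)$ and $\eta=g(1)^2/g(q)^2$. The \emph{elliptic rates} are
\begin{equation}\label{rates}
(u_i,v_i,a_i,c_i)=s\left(\frac{\phi_{i+1}}{\phi_i},\
\frac{q\phi_i}{\phi_{i+1}},\ \frac{\kappa^2\rho_i}{\phi_i\phi_{i+1}},\
\frac{\kappa^2p\,\phi_i\phi_{i+1}}{\rho_{i+1}}\right).
\end{equation}
All the identities below are homogeneous in $s$, so we take $s=1$ in the
proofs of the lemmas.

\begin{lem}\label{lemRates}
The elliptic rates satisfy $b_{i+1}=\Phi(b_i)$, and
\begin{equation}\label{four}
\begin{aligned}
u_i-c_i&=s\eta\,g_{i-1}f_{i+1}/\theta_i,&
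v_i-a_i&=s\eta q\,f_{i-1}g_{i+1}/\theta_i,\\
u_i-a_i&=s\eta\,g_if_{i+2}/\theta_{i+1},&
v_i-c_i&=s\eta q\,f_ig_{i+2}/\theta_{i+1}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{add3} and \eqref{add2} with $y=q$,
\[
1-\frac{p\kappa^2\phi_j^2}{q\rho_j}=\eta\,\frac{g_{j-1}g_{j+1}}{g_j^2},
\qquad
1-\frac{\kappa^2\rho_j}{q\phi_j^2}=\eta\,\frac{f_{j-1}f_{j+1}}{f_j^2}.
\]
The left sides are $1-c_i/u_i$ and $1-a_i/v_i$ for $j=i$, and they are
$1-c_i/v_i$ and $1-a_i/u_i$ for $j=i+1$. This gives~\eqref{four}. Hence
$\omega=\phi_{i+2}/(q\phi_i)$, and~\eqref{Phi} follows from~\eqref{rates}.
\end{proof}

The main example is
\begin{equation}\label{window}
s>0,\qquad 0<q,\rho,\rho'<1,\qquad p=\rho\rho'q^{L+1}.
\end{equation}
Here $q,\rho_0,\dots,\rho_{L+1}$ lie in $(p,1)$, where $f$ and $g$ are
positive. By~\eqref{four}, the sequence $b_1,\dots,b_{L-1}$ is admissible.
Its bonds tend to $s(1,q,0,0)$ when $\rho$ and $\rho'$ tend to $0$.

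\begin{remark}
Up to a constant, $x^{-1/2}\phi(x)$ is Jacobi's function
$\operatorname{sn}$, and~\eqref{rates} is the classical parametrization of a
symmetric biquadratic relation~\cite[\S15.10]{Bax}. With complex parameters
it therefore reaches every bond outside a hypersurface. We do not use this
fact.
\end{remark}

\subsection{Letters as theta functions}

Let $V_i$ be the space of theta functions of order $3$ and norm
$\rho_i/p^2$. It contains
\begin{equation}\label{letters}
\begin{aligned}
D_i(x)&=f_i\,\theta(-1/x)\,g(\rho_i/x^2),\\
E_i(x)&=g_i\,\theta(-x)\,f(\rho_i/x^2),\\
H_i(x)&=s\kappa\,g(1)\,g(x^2)\,\theta(-\rho_i/x).
\end{aligned}
\end{equation}
The quotient $D_i/\theta(-1/x)$ is even, $E_i/\theta(-1/x)$ is odd, and
$H_i(-1)=s\eta\,\theta(q)\theta_i\ne0$. So these three functions form a basis
of $V_i$. From~\eqref{add1} at $(x,\rho_i/x)$ and at $(-x,-\rho_i/x)$, we get
\begin{equation}\label{sum}
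D_i+E_i=g(1)\,\theta(-x)\theta(-1/x)\theta(\rho_i/x),\qquad
H_i=h\cdot(D_i-E_i),
\end{equation}
where $h(x)=s\kappa x/\phi(x^2)$ is odd, satisfies $h(px)=h(x)$, and does not
depend on $i$.

\begin{lem}\label{lemPoint}
Relations \eqref{hop} and \eqref{react} hold when each word $XY$ is replaced
by the function $X_i(x)Y_{i+1}(x)$.
\end{lem}

\begin{proof}
Let $d,e,d',e'$ be $D_i,E_i,D_{i+1},E_{i+1}$ divided by $\theta(-1/x)$.
By~\eqref{sum}, we have to show that
\begin{equation}\label{toshow}
h(dd'-ee')=u_i\,de'-v_i\,ed',\qquad h(de'-ed')=a_i\,dd'-c_i\,ee'.
\end{equation}
The left sides are $(H_ie'+dH_{i+1})/\theta(-1/x)$ and
$(H_id'-dH_{i+1})/\theta(-1/x)$. They have no pole outside $-p^\ZZ$. As the
first is odd and the second is even, they have no pole at all. Using
$\phi(1/y)=-\phi(y)/y$ and $\phi(py)=-y/\phi(y)$, we find
\[
\begin{array}{lll}
e=0,& hd'=u_ie',\quad he'=a_id'&\text{at } x^2=\rho_i,\\
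e'=0,& hd=-v_ie&\text{at } x^2=\rho_{i+1},\\
d'=0,& hd=-c_ie&\text{at } x^2=p\rho_{i+1}.
\end{array}
\]
By the first line, the quotients
\[
\frac{h(dd'-ee')-u_i\,de'}{e}\quad\text{and}\quad
\frac{h(de'-ed')-a_i\,dd'}{e}
\]
are holomorphic. They lie in the space of theta functions of order $2$
spanned by $d'$ and $e'$. By parity, the first is a multiple of $d'$ and the
second a multiple of $e'$. The other two lines show that the factors are
$-v_i$ and $-c_i$, which proves~\eqref{toshow}.
\end{proof}

\begin{lem}\label{lemGray}
Relations~\eqref{gray} hold when $XA$ is replaced by
$\theta_{i+1}\theta_{i+3}X_i(x)$ and $AX$ by
$\theta_i\theta_{i+2}X_{i+3}(qx)$.
\end{lem}

\begin{proof}
We write $0,1,2,3$ for the indices $i,\dots,i+3$, and $J_1,\dots,J_4$ for the
four members of~\eqref{gray}. They all lie in $V_0$. By~\eqref{four},
\begin{align*}
J_1&=\eta\theta_0\theta_3\,x^{-1}
\big(f_2\,\theta(-x)g(\rho_0/x^2)-f_1\,\theta(-qx)g(\rho_1/x^2)\big),\\
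J_2&=\eta\theta_0\theta_3
\big(g_1\,\theta(-qx)f(\rho_1/x^2)-qg_2\,\theta(-x)f(\rho_0/x^2)\big).
\end{align*}
Therefore $x(J_1-J_2)/(\eta\theta_0\theta_3)$ is equal to
\[
\theta(-x)\big(f_2\,g(\rho_0/x^2)+qx\,g_2f(\rho_0/x^2)\big)
-\theta(-qx)\big(f_1\,g(\rho_1/x^2)+x\,g_1f(\rho_1/x^2)\big).
\]
By~\eqref{add1}, both terms are $g(1)\theta(-x)\theta(-qx)\theta(\rho_1/x)$.
So $J_1=J_2$.

We compare $J_3$ and $J_2$ at the three points $-1,\pm\sqrt{\rho_1}$. This is
enough, since their product $\rho_1$ differs from $\rho_0$ modulo $p^\ZZ$. At
$x=-1$, both are $\eta\,\theta(q)\theta_0\theta_1\theta_3$. If $x^2=\rho_1$,
then $E_1(x)=E_3(qx)=0$ and $D_1(x)\neq0$. Adding~\eqref{hop}
and~\eqref{react} in Lemma~\ref{lemPoint} gives $H_0=a_0D_0-v_0E_0$ at $x$.
Hence
\[
J_3(x)=-(v_0-c_0)\theta_1\theta_3E_0(x),\qquad
J_2(x)=-(v_1-a_1)\theta_1\theta_3E_0(x),
\]
and these are equal by~\eqref{diff}.

Likewise, we compare $J_4$ and $J_2$ at $-1/q,\pm\sqrt{\rho_0}$, whose
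product is $\rho_0/q$. At $x=-1/q$, both are
$\eta\,\theta(q)\theta_0\theta_2\theta_3$. If $x^2=\rho_0$, then
$E_0(x)=E_2(qx)=0$ and $D_2(qx)\ne0$. Subtracting~\eqref{react}
from~\eqref{hop} gives $H_3=u_2E_3-a_2D_3$ at $qx$. Hence
\[
J_4(x)=(u_2-c_2)\theta_0\theta_2E_3(qx),\qquad
J_2(x)=(u_1-a_1)\theta_0\theta_2E_3(qx),
\]
and~\eqref{diff} applies again.
\end{proof}

For each value of $x$, these two lemmas give a solution of the bulk relations
by numbers. It satisfies~\eqref{bound} only for special boundary rates. The
next lemma lets us switch between two values of $x$ along the word.

\begin{lem}\label{lemSym}
Let $G(x,y)$ be a sum of products $X(x)Y(y)$ with $X\in V_i$ and
$Y\in V_{i+1}$. If $G(x,x)=0$ for all $x$, then
\begin{equation}\label{square}
\frac{G(y,qx)}{\theta(y/x)\theta(qx/y)}+
\frac{G(x,qy)}{\theta(x/y)\theta(qy/x)}=0.
\end{equation}
\end{lem}

\begin{proof}
The function $S(x,y)=y\,G(x,qy)/\theta(qy/x)$ is holomorphic, because $G$
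vanishes when the ratio of its arguments is in $p^\ZZ$. It satisfies
\[
S(px,y)=\frac{\rho_i}{pq\,x^2y}S(x,y),\qquad
S(x,py)=\frac{\rho_i}{pq\,xy^2}S(x,y).
\]
So $B(x,y)=S(x,y)-S(y,x)$ is a theta function of $x$, of order $2$ and norm
$\rho_i/(pqy)$. Take a generic $y$, and let $x$ be either root of
$qx^2y=\rho_i$. The function $B(\cdot,x)$ vanishes at $x$, hence also at
$\rho_i/(qx^2)=y$. By antisymmetry, $B(\cdot,y)$ vanishes at both roots $x$.
It also vanishes at $y$, so it is zero. Thus $S$ is symmetric. This
is~\eqref{square}, since $x\theta(y/x)=-y\theta(x/y)$.
\end{proof}

\subsection{Weighted paths}

The boundary conditions correspond to the functions
\[
\ell=\alpha E_1-\gamma D_1-H_1\in V_1,\qquad
R=\beta D_L-\delta E_L-H_L\in V_L,
\]
which do not vanish at $-1$. Let $t_1,t_2,t_3$ be the zeros of $\ell$, chosen
so that $t_1t_2t_3=\rho_1$. We call the boundary rates \emph{generic} if
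\[
\theta(q^jt_1/t_2)\ne0\quad(|j|<N),\qquad R(q^jt_1)\ne0\quad(r\le j<N).
\]
The first condition excludes finitely many curves in the plane of
$(\alpha,\gamma)$. Once $t_1$ is fixed, the second excludes finitely many
lines in the plane of $(\beta,\delta)$.

\begin{definition}
A \emph{path of type $w$} starts at $(0,0)$ and has one step for each letter
of $w$. The step is diagonal, $(1,1)$, for a letter $A$. It is east, $(1,0)$,
or north, $(0,1)$, for any other letter. Consider a step starting at $(k,l)$
whose letter $X$ has position $i$, and put $x=t_1q^k$ and $y=t_2q^l$. Its
weight is
\[
\frac{X_i(y)}{\theta(y/x)}\ \text{ (east)},\qquad
\frac{X_i(x)}{\theta(x/y)}\ \text{ (north)},\qquad
\theta_i\theta_{i+2}\ \text{ (diagonal)}.
\]
The weight $\wt(P)$ of a path $P$ ending at $(k,l)$ is the product of the
weights of its steps and of
\[
W(k,l)=\prod_{j=r}^{k-1}\frac{R(t_1q^j)}{t_1q^j}\
\prod_{j=r}^{l-1}\frac{R(t_2q^j)}{t_2q^j}.
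\]
\end{definition}

For example, there are two paths of type $DA$, and their weights add up to
\[
\theta_2\theta_4\left(\frac{D_1(t_2)R(qt_1)}{qt_1\,\theta(t_2/t_1)}
+\frac{D_1(t_1)R(qt_2)}{qt_2\,\theta(t_1/t_2)}\right).
\]

\begin{thm}\label{paths}
For elliptic rates and generic boundary rates,
\begin{equation}\label{pathsum}
\av w=\sum_{P\text{ of type }w}\wt(P)
\end{equation}
is a nonzero solution of the Ansatz. In particular, if the rates are bonds,
as in~\eqref{window}, then $\Prob(w)=\av w/Z_{N,r}$ for every state $w$.
\end{thm}

\begin{proof}
To check a bulk relation, we fix the path outside the two steps involved. Let
$(x,y)$ correspond to the starting point of these two steps.

Write one of the relations \eqref{hop}, \eqref{react} as
$\sum\lambda_{XY}XY=0$, and put
$G(x,y)=\sum\lambda_{XY}X_i(x)Y_{i+1}(y)$. By Lemma~\ref{lemPoint}, $G$
vanishes on the diagonal. Two east steps contribute a multiple of $G(y,y)$,
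and two north steps a multiple of $G(x,x)$. The two remaining choices have
the same endpoint, and together they contribute the left side
of~\eqref{square}. All these contributions vanish.

In~\eqref{gray}, one of the two steps is diagonal. It multiplies $x$ and $y$
by $q$ and leaves $x/y$ unchanged. The relation is therefore
Lemma~\ref{lemGray}, evaluated at $y$ if the other step is east and at $x$ if
it is north.

The first condition in~\eqref{bound} holds because $\ell(t_1)=\ell(t_2)=0$.
For the second, a last step starting at $(k,l)$ has $k,l\ge r$ and
contributes
\[
R(x)R(y)\,W(k,l)\left(\frac1{x\theta(y/x)}+\frac1{y\theta(x/y)}\right)=0.
\]

Finally, by linearity, a letter other than $A$ in position $i$ may be
replaced by any element of $V_i$. Follow a path with no north step, and choose
at each east step an element that vanishes at $x$ but not at $y$. No other
path contributes, and $W(N,r)\ne0$. So $\av\cdot$ is nonzero, and
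Proposition~\ref{stat} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We may assume that $L\ge2$. The Ansatz is a finite homogeneous linear system.
For $b_i=\Phi^{i-1}(b_1)$, its coefficients are rational functions of $b_1$
and of the boundary rates, regular whenever the sequence is admissible. We
must show that the minors whose size is the number of unknowns vanish
identically. By Theorem~\ref{paths} and continuity, they vanish for the
rates~\eqref{window} and all boundary rates. It is thus enough to show that
$b_1$ covers an open subset of $\mathbb R^4$ in~\eqref{window}.

As $p/\rho_i=\rho'q^{L+1-i}$, the map $(s,q,\rho,\rho')\mapsto b_1$ is
analytic near $\rho=\rho'=0$, where its value is $(s,sq,0,0)$. To first order
in $(\rho,\rho')$ we have
\[
a_1=s(1-q)^2q\,\rho,\qquad c_1=s(1-q)^2q^{L-1}\rho'.
\]
The Jacobian matrix is block triangular and invertible, which ends the proof.
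\end{proof}

\section{Interpretation using the elliptic beta integral}\label{secIntegral}

In this section $r=0$, the rates are given by~\eqref{window}, and $\av\cdot$
is the solution~\eqref{pathsum}. Since $xR(x)$ has order $3$ and norm
$\rho_N/p$, we can write
\[
xR(x)=\lambda\,\theta(t_4x)\theta(t_5x)\theta(t_6x).
\]
Each reservoir thus gives three parameters, with
\begin{equation}\label{balance}
t_1t_2t_3=q\rho,\qquad t_4t_5t_6=q\rho',\qquad q^Nt_1\cdots t_6=pq.
\end{equation}
In addition to genericity, we assume that no product $t_jt_k$ with $j\le k$
lies in $p^\ZZ q^\ZZ$. This holds for almost all boundary rates.

The elliptic gamma function
\[
\Gamma(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz}
\]
satisfies $\Gamma(qz)=\theta(z)\Gamma(z)$. With
$(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$, we put
\[
d\mathfrak m(z)=\frac{(p;p)_\infty(q;q)_\infty}{\prod_{j<k}\Gamma(t_jt_k)}\;
\frac{\prod_{k=1}^6\Gamma(t_kz)\Gamma(t_k/z)}{\Gamma(z^2)\Gamma(z^{-2})}\;
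\frac{dz}{4\pi\mathrm iz}.
\]
The contour of integration encloses the points $t_kp^mq^n$ with $m,n\ge0$,
and excludes their inverses.

\begin{proposition}\cite{Spi}\label{spi}
For parameters with $t_1\cdots t_6=pq$, we have $\oint d\mathfrak m=1$.
\end{proposition}

This is usually stated for $|t_k|<1$ and the unit circle. The general case
follows by analytic continuation; see also~\cite{Rains}.

\begin{thm}\label{integral}
Let $K=(-\lambda/t_1t_2)^Nq^{-\binom N2}$. The partition function is
\begin{equation}\label{Z}
Z_{N,0}=K\,g(1)^N\oint\big(\theta(-z)\theta(-1/z)\big)^N\,d\mathfrak m(z).
\end{equation}
More generally, let $X_i\in V_i$ vanish at $\rho_i$ for $1\le i\le N$, and
put $\chi_i(z)=X_i(z)/\theta(\rho_i/z)$. Then
\begin{equation}\label{general}
\av{X_1\cdots X_N}=K\oint\chi_1(z)\cdots\chi_N(z)\,d\mathfrak m(z).
\end{equation}
\end{thm}

\begin{proof}
By~\eqref{sum}, formula~\eqref{Z} is the case $X_i=D_i+E_i$
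of~\eqref{general}. For $x=t_1q^k$ and $y=t_2q^l$ with $k+l=n$, let
$\mathfrak m_{x,y}$ be $\mathfrak m$ with $(t_1,t_2)$ replaced by $(x,y)$,
and put
\[
I_n(x,y)=\oint\chi_{n+1}\cdots\chi_N\,d\mathfrak m_{x,y}.
\]
By~\eqref{balance} and Proposition~\ref{spi}, we have $I_N=1$. Let $n<N$. The
function $\chi=\chi_{n+1}$ has order $2$ and norm $1/p$, so
\[
\chi(z)=\chi(y)\,\frac{\theta(xz)\theta(x/z)}{\theta(xy)\theta(x/y)}
+\chi(x)\,\frac{\theta(yz)\theta(y/z)}{\theta(xy)\theta(y/x)}.
\]
Indeed, both sides have the same order and norm, they agree at $x$ and $y$,
and $xy\notin p^\ZZ$. The functional equation of $\Gamma$ gives
\[
\theta(xz)\theta(x/z)\,d\mathfrak m_{x,y}
=\theta(xy)\,\theta(xt_3)\,\frac{xR(x)}{\lambda}\,d\mathfrak m_{qx,y},
\]
and similarly with $x$ and $y$ exchanged. Since $xyt_3=\rho_{n+1}$, we have
$\chi(y)\theta(xt_3)=X_{n+1}(y)$. Therefore
\begin{multline*}
I_n(x,y)=-\frac{xy}{\lambda}\bigg(
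\frac{X_{n+1}(y)}{\theta(y/x)}\,\frac{R(x)}{x}\,I_{n+1}(qx,y)\\
+\frac{X_{n+1}(x)}{\theta(x/y)}\,\frac{R(y)}{y}\,I_{n+1}(x,qy)\bigg).
\end{multline*}
The two terms carry the weights of an east step and of a north step, each
with its factor of $W$. The prefactor $-t_1t_2q^n/\lambda$ does not depend on
the path. Iterating, we get $I_0(t_1,t_2)=K^{-1}\av{X_1\cdots X_N}$.
\end{proof}

Note that $Z_{N,0}/K$ is symmetric in all six parameters $t_k$, although they
come from two different reservoirs. The next formula does not depend on the
normalization of the weights.

\begin{corollary}\label{current}
Let $\Psi=\big(H_1-\frac{H_1(\rho_1)}{\ell(\rho_1)}\,\ell\big)/(D_1+E_1)$.
The stationary current entering from the left reservoir is
\[
\frac{\oint\Psi(z)\big(\theta(-z)\theta(-1/z)\big)^N\,d\mathfrak m(z)}
{\oint\big(\theta(-z)\theta(-1/z)\big)^N\,d\mathfrak m(z)}.
\]
\end{corollary}

\begin{proof}
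We have $\ell(\rho_1)\ne0$, since otherwise the product of two zeros of
$\ell$ would lie in $p^\ZZ$. By~\eqref{bound}, the current is
$\av{H(D+E)^{N-1}}/Z_{N,0}$, and any multiple of $\ell$ may be subtracted
from the first letter. We then apply~\eqref{general}.
\end{proof}

\begin{remark}
Take $s=1$ and $\gamma,\delta>0$, and let $\rho,\rho'$ tend to $0$. Then
$\ell$ tends to $\alpha(1+x)-\gamma(1+1/x)-(1-q)$. We can choose the $t_k$ so
that $t_1,t_2,t_4,t_5$ tend to the four Askey--Wilson parameters of the
PASEP, and $t_3,t_6$ tend to $0$. The integrand in~\eqref{Z} becomes
proportional to
\[
(2+z+1/z)^N\,\frac{(z^2;q)_\infty(z^{-2};q)_\infty}
{\prod_{k=1,2,4,5}(t_kz;q)_\infty(t_k/z;q)_\infty},
\]
which is the integrand of~\cite{USW}. Moreover $\Psi$ tends to
$(1-q)/(2+z+1/z)$, so Corollary~\ref{current} becomes the usual ratio of two
consecutive partition functions.
\end{remark}

\section{The rates are forced}\label{secConverse}

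We now prove the second part of Theorem~\ref{main}. The Ansatz imposes an
identity between two covariances, and we evaluate them when the reservoirs
are very fast.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $b_1=(u,v,a,c)$, we put
\begin{gather*}
\Sigma=u+v+a+c,\qquad \Delta=u+v-a-c,\\
\mu=u-v+a-c,\qquad \nu=u-v-a+c,\\
P(x,y)=\mu+\Sigma x-\Delta y-\nu xy,\qquad
Q(x,y)=\nu+\Delta x-\Sigma y-\mu xy.
\end{gather*}
Primes refer to $b_2$. As $b_1$ is a bond,
$\Sigma\ge\Delta>\max(|\mu|,|\nu|)$, and likewise for $b_2$. Let $\sigma_j$
be $1$ if the $j$th letter is $\bb$ and $-1$ otherwise. The part $\mathcal L$
of the generator due to $b_1$ satisfies
\[
\mathcal L\sigma_1=-\tfrac12P(\sigma_1,\sigma_2),\qquad
\mathcal L\sigma_2=\tfrac12Q(\sigma_1,\sigma_2),\qquad
\mathcal L(\sigma_1\sigma_2)=0,
\]
and $\mathcal L'$ acts in the same way on $(\sigma_2,\sigma_3)$. Fix
$m_1,m_3\in(-1,1)$ and take
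\[
\alpha=T(1+m_1),\quad\gamma=T(1-m_1),\quad
\delta=T(1+m_3),\quad\beta=T(1-m_3).
\]
We put $s_1=\sigma_1-m_1$ and $s_3=\sigma_3-m_3$.

Normalize the solution so that $Z_{3,0}=1$. Combinations of words without $H$
are then stationary expectations. Adding and subtracting~\eqref{hop}
and~\eqref{react} shows that $H(D+E)$ stands for $P/4$ and $(D+E)H$ for
$Q/4$. By~\eqref{bound}, an initial $H$ stands for $-Ts_1$ and a final $H$
for $Ts_3$. Computing $\av{H(D+E)X}$ and $\av{X(D+E)H}$ in both ways, for
$X=D,E$, we obtain
\begin{equation}\label{cov}
-\Cov\big(P(\sigma_1,\sigma_2),\sigma_3\big)=4T\Cov(\sigma_1,\sigma_3)
=\Cov\big(\sigma_1,Q'(\sigma_2,\sigma_3)\big).
\end{equation}

Now let $T\to\infty$. For any function $k$ of $\sigma_2$, the products
$s_1k$, $ks_3$ and $s_1ks_3$ are eigenfunctions of the boundary part of the
generator, with eigenvalues $-2T$, $-2T$ and $-4T$. By stationarity, their
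expectations are $O(1/T)$. Using this once more,
\[
4T\,\EE[s_1ks_3]=\EE[s_3\,\mathcal L(s_1k)]+\EE[s_1\,\mathcal L'(ks_3)]
=O(1/T).
\]
The stationarity of $\sigma_2$ shows that $\EE[\sigma_2]$ tends to the unique
solution $m$ of the linear equation
\[
Q(m_1,m)=P'(m,m_3).
\]
Call this common value $z$, and put $s_2=\sigma_2-m$. The stationarity of
$s_1s_2$ and of $s_2s_3$ gives
\begin{align*}
4T\,\EE[s_1s_2]&\longrightarrow G=mP(m_1,m)-m_1z,\\
4T\,\EE[s_2s_3]&\longrightarrow G'=m_3z-mQ'(m,m_3).
\end{align*}
We expand the outer members of~\eqref{cov} in $s_1,s_2,s_3$, multiply by $4T$
and pass to the limit. This yields
\begin{equation}\label{limit}
(\Delta+\nu m_1)\,G'=(\Delta'-\mu'm_3)\,G.
\end{equation}

We can recover $m_1$ and $m_3$ from $(m,z)$ by
\[
m_1=\frac{z-\nu+\Sigma m}{\Delta-\mu m},\qquad
m_3=\frac{\mu'+\Sigma'm-z}{\Delta'+\nu'm},
\]
where the denominators are positive since $|m|\le1$. Hence $(m,z)$ runs over
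an open set. Clearing the denominators in~\eqref{limit} gives the polynomial
identity $\Lambda F'=\Lambda'F$, where
\begin{align*}
\Lambda&=\nu z+\Delta^2-\nu^2-(\mu\Delta-\nu\Sigma)m,\\
\Lambda'&=\mu'z+\Delta'^2-\mu'^2-(\mu'\Sigma'-\nu'\Delta')m,\\
F&=-z^2+\nu(1-m^2)z+(\mu\Delta-\nu\Sigma)(m+m^3)\\
&\qquad+(\Sigma^2+\nu^2-\mu^2-\Delta^2)m^2,\\
F'&=-z^2+\mu'(1-m^2)z+(\mu'\Sigma'-\nu'\Delta')(m+m^3)\\
&\qquad+(\Sigma'^2+\mu'^2-\nu'^2-\Delta'^2)m^2.
\end{align*}
The coefficients of $z^3$ give $\mu'=\nu$, and those of $z^2$ then give
$\Lambda=\Lambda'$. In particular $\Delta'=\Delta$. As $\Lambda\ne0$, we also
have $F=F'$, that is,
\[
\nu(\Sigma'+\Sigma)=\Delta(\nu'+\mu),\qquad
\Sigma'^2-\Sigma^2=\nu'^2-\mu^2 .
\]
Since $\Sigma'+\Sigma>0$, it follows that
$\Delta(\Sigma'-\Sigma)=\nu(\nu'-\mu)$. Observe that the number $\omega$
of~\eqref{Phi} is $(\Delta+\nu)/(\Delta-\nu)$. The sum and the difference of
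the two linear equations read
\[
v'+a'=(u+a)/\omega,\qquad u'+c'=\omega(v+c),
\]
while $\mu'=\nu$ and $\Delta'=\Delta$ read
\[
v'-a'=(u-a)/\omega,\qquad u'-c'=\omega(v-c).
\]
This means that $b_2=\Phi(b_1)$.
\end{proof}

\section{Conclusion}\label{conclusion}

The weights of our paths have signs, and we obtained a formula without
subtraction only in the setting of Corollary~\ref{positive}. We do not know
whether staircase tableaux, or the marked Laguerre histories of~\cite{CN},
have a positive extension to all admissible rates.

The partition function of the 2-PASEP is a mixed moment of the Askey--Wilson
polynomials; see~\cite{CKK}. Theorem~\ref{paths} gives $Z_{N,r}$ for every
$r$, but we have a single integral only for $r=0$. We also leave open the
existence of an elliptic version of the processes with more species
of~\cite{Can,CGGW}. The biorthogonal functions of Rains~\cite{Rains} would be
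the natural candidates for their partition functions.

Finally, in~\eqref{window} the rate $a_i$ carries a factor $q^i$ and $c_i$ a
factor $q^{L-i}$. For fixed $q$, the reactions therefore take place near the
two ends. They spread over the whole segment when $1-q$ has order $1/N$. In
this regime the process is a weakly asymmetric reaction--diffusion system,
and Theorem~\ref{paths} could be a starting point for computing the large
deviations of its density.

\begin{thebibliography}{99}

\bibitem{ABB} A.~Aggarwal, A.~Borodin and A.~Bufetov,
\emph{Stochasticization of solutions to the Yang--Baxter equation},
arXiv:1810.04299.

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Modules over
regular algebras of dimension~3}, Invent. Math. 106 (1991), 335--388.

\bibitem{Bax73} R.~J.~Baxter, \emph{Eight-vertex model in lattice statistics
and one-dimensional anisotropic Heisenberg chain~I}, Ann. Physics 76 (1973),
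1--24.

\bibitem{Bax} R.~J.~Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, 1982.

\bibitem{Can} L.~Cantini, \emph{Asymmetric simple exclusion process with open
boundaries and Koornwinder polynomials}, Ann. Henri Poincar\'e 18 (2017),
1121--1151.

\bibitem{CGGW} L.~Cantini, A.~Garbali, J.~de Gier and M.~Wheeler,
\emph{Koornwinder polynomials and the stationary multi-species asymmetric
exclusion process with open boundaries}, arXiv:1607.00039.

\bibitem{CKK} Y.~Cho, D.~Kim, J.~S.~Kim, H.~Lee, J.~Liu and M.~Song, \emph{An
explicit formula for Koornwinder moments and Rains' positivity conjecture},
arXiv:2606.14241.

\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams,
\emph{Combinatorics of the two-species ASEP and Koornwinder moments}, Adv.
Math. 321 (2017), 160--204.

\bibitem{CN} S.~Corteel and A.~Nunge, \emph{Combinatorics of the 2-species
exclusion processes, marked Laguerre histories, and partially signed
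permutations}, arXiv preprint, 2020.

\bibitem{CW} S.~Corteel and L.~Williams, \emph{Tableaux combinatorics for the
asymmetric exclusion process and Askey--Wilson polynomials}, Duke Math. J.
159 (2011), 385--415.

\bibitem{CRRV} N.~Crampe, E.~Ragoucy, V.~Rittenberg and M.~Vanicat,
\emph{Integrable dissipative exclusion process: correlation functions and
physical properties}, arXiv:1603.06796.

\bibitem{CRV} N.~Crampe, E.~Ragoucy and M.~Vanicat, \emph{Integrable approach
to simple exclusion processes with boundaries. Review and progress},
arXiv:1408.5357.

\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, \emph{Exact
solution of a 1D asymmetric exclusion model using a matrix formulation},
J.~Phys. A 26 (1993), 1493--1517.

\bibitem{HSP} H.~Hinrichsen, S.~Sandow and I.~Peschel, \emph{On matrix
product ground states for reaction-diffusion models}, J.~Phys. A 29 (1996),
2643--2649.

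\bibitem{MVP} O.~Mandelshtam and J.~Valencia-Porras, \emph{Type $C$ multiline
queues and the open-boundary TASEP}, arXiv:2607.24637.

\bibitem{MV} O.~Mandelshtam and X.~Viennot, \emph{Tableaux combinatorics of
the two-species PASEP}, J.~Combin. Theory Ser. A 159 (2018), 215--239.

\bibitem{NT} G.~Niccoli and V.~Terras, \emph{On correlation functions of the
open XYZ spin 1/2 chain with boundary fields related by a constraint},
arXiv:2507.20299.

\bibitem{PZP} V.~Popkov, X.~Zhang and T.~Prosen, \emph{Boundary driven XYZ
chain: exact inhomogeneous triangular matrix product ansatz},
arXiv:2112.05616.

\bibitem{Rains} E.~M.~Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. 171 (2010), 169--243.

\bibitem{Skl} E.~K.~Sklyanin, \emph{Some algebraic structures connected with
the Yang--Baxter equation. Representations of quantum algebras}, Funct. Anal.
Appl. 17 (1983), 273--284.

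\bibitem{Spi} V.~P.~Spiridonov, \emph{On the elliptic beta function}, Russian
Math. Surveys 56 (2001), 185--186.

\bibitem{U} M.~Uchiyama, \emph{Two-species asymmetric simple exclusion
process with open boundaries}, Chaos Solitons Fractals 35 (2008), 398--407.

\bibitem{USW} M.~Uchiyama, T.~Sasamoto and M.~Wadati, \emph{Asymmetric simple
exclusion process with open boundaries and Askey--Wilson polynomials},
J.~Phys. A 37 (2004), 4985--5002.

\bibitem{ZKP} X.~Zhang, A.~Kl\"umper and V.~Popkov, \emph{Invariant subspaces
and explicit Bethe vectors in the integrable open spin 1/2 XYZ chain},
arXiv:2204.05732.

\end{thebibliography}

\end{document}
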